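# An elementary proof of the Koziarz–Mok theorem on equivariant holomorphic submersions between complex unit balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koziarz and Mok proved that a holomorphic submersion $B^n\to B^m$ which is equivariant under a lattice is an automorphism, provided that the lattice is cocompact or $m\ge 2$. We deduce this from a local fact: unless a holomorphic map between balls is an automorphism, the least singular value of its differential has no positive local minimum. The proof of this fact uses the Schwarz Lemma, a dimension count and Taylor expansions at one point. It needs no characteristic classes, no curvature formulas and no integration over the quotient.

&nbsp;

A compact quotient of the unit ball $B^n\subset\mathbb C^n$ may map holomorphically onto a ball quotient of smaller dimension (see Deraux [De] for examples), but such a map always has critical points. For $n=2$ this is due to Liu ([Liu], 1996), who used Teichmüller theory. Koziarz and Mok ([KM], 2008) proved it in all dimensions, for maps equivariant under an arbitrary representation of a cocompact lattice. They also treated non-uniform lattices when the target ball $B^m$ has dimension at least 2.

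Their proof, the only one we know in this generality, has two stages. First, Hirzebruch proportionality, Whitney's formula and an identity of Feder [Fe] give a relation in the cohomology of the quotient, which together with the Schwarz Lemma forces the map to be a Riemannian submersion. Second, the curvature formula for a quotient bundle excludes $n>m\ge2$, and a further Chern class computation excludes $n>m=1$. For non-uniform lattices, the first stage also requires an integration by parts in the cusps.

We keep the division into two stages and replace both arguments. At a point where the least singular value of the differential is smallest, the second derivative test shows that this value is 1. The map is thus a Riemannian submersion. The holomorphic terms in the equation expressing this show that the map is a translation on parallel slices of the ball, which is possible only if $n=m$. The argument is the same for all $n$ and $m$, and the lattice serves only to ensure that the minimum is attained. For a cocompact lattice this is immediate (§1). For a non-uniform lattice it follows from the same second derivative test (§2). The method also gives a statement with no group action (§3). Theorems 1 and 1′ below are the theorems with those numbers in [KM]. We do not treat the further results of [KM] on singular loci and on other bounded symmetric domains.

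## §1 Holomorphic submersions equivariant under a cocompact lattice

Throughout, $n,m\ge1$. Vectors are columns, covectors are rows, $^*$ is the conjugate transpose and $|\cdot|$ is the Euclidean norm. A holomorphic map $F:B^n\to B^m$ is a *submersion* if its Jacobian matrix $F'(z)$ has rank $m$ at every point.

**Theorem 1** (Koziarz–Mok). *Let $\Gamma$ be a cocompact lattice in $\operatorname{Aut}(B^n)$ and $\Phi:\Gamma\to\operatorname{Aut}(B^m)$ a homomorphism. If a holomorphic submersion $F:B^n\to B^m$ satisfies $F\circ\gamma=\Phi(\gamma)\circ F$ for all $\gamma\in\Gamma$, then $m=n$ and $F$ is an automorphism.*

Lifting to universal covers gives

**Corollary 1.** *Every holomorphic submersion between compact manifolds covered by complex unit balls is a covering map.*

We use the $\operatorname{Aut}(B^k)$-invariant metric on $B^k$ with potential $-\log(1-|z|^2)$. Its inverse matrix is $(1-|z|^2)(I-zz^*)$, so the length of a covector $\lambda$ at $z$ is given by
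$$
\|\lambda\|_z^2=(1-|z|^2)\bigl(|\lambda|^2-|\lambda z|^2\bigr).\tag{1}
$$
For a holomorphic map $F:B^n\to B^m$, the least singular value of the differential is
$$
s(z)=s_F(z)=\min_{\lambda\neq0}\frac{\|\lambda F'(z)\|_z}{\|\lambda\|_{F(z)}}.\tag{2}
$$
This function is continuous, and it is positive exactly where $F'$ has rank $m$. For automorphisms $\varphi$ of $B^n$ and $\psi$ of $B^m$ we have $s_{\psi\circ F\circ\varphi}=s_F\circ\varphi$. Since balls are homogeneous, we may therefore move any point $a$ and its image $F(a)$ to the origins. We call this *centering $F$ at $a$*.

The Schwarz Lemma says that $|F(z)|\le|z|$ if $F(0)=0$ (see [Ru, Ch. 8]), so that $F'(0)$ has operator norm at most 1. Centering at an arbitrary point gives, for any $F$,
$$
\|\lambda F'(z)\|_z\le\|\lambda\|_{F(z)},\qquad\text{and hence}\qquad s\le1.\tag{3}
$$

Testing a ratio of metrics at an extremum goes back to Ahlfors [Ah], and Ni [Ni] does this for the largest singular value. The square of the quotient in (2) is one of the generalized energy densities of Yang [Ya], who bounds its complex Hessian from below. At a minimum one needs a bound from above, and a nonnegative term involving the second derivatives of $F$ stands in the way. Our observation is that, if $\lambda$ is allowed to move with $z$, this term vanishes in at least $m$ independent directions. Dimension counts of this kind are familiar from the arguments of Frankel [Fr] and Griffiths [Gr] in positive curvature. The extraction of holomorphic terms from a real-analytic identity, used below, is a device of Calabi [Ca].

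**Proposition 1.** *Let $F:B^n\to B^m$ be holomorphic. If $s$ has a local minimum at a point where it is positive, then $m=n$ and $F$ is an automorphism.*

The proof rests on the following expansion.

**Lemma 1.** *Let $F:B^n\to B^m$ be holomorphic, with $F(0)=0$ and $A=F'(0)$ of rank $m$. There is a complex subspace $V\subset\mathbb C^n$ of dimension at least $m$ such that, for each $v\in V$ and for $\tau\to0$ in $\mathbb C$,*
$$
\log s(\tau v)^2\le\log s(0)^2+h(\tau)-\bigl(|v|^2-|Av|^2\bigr)|\tau|^2+O(|\tau|^3),\tag{4}
$$
*where $h$ is a harmonic function near $0$, depending on $v$, with $h(0)=0$.*

*Proof.* Put $c=s(0)\in(0,1]$ and choose a unit covector $\lambda$ with $|\lambda A|=c$. Write
$$
F'(\tau v)=A+\tau D(v)+O(|\tau|^2),
$$
where the matrix $D(v)$ is linear in $v$. Let $V$ be the space of those $v$ for which $\lambda D(v)$ lies in the row space of $A$. The row space has codimension $n-m$, so $\dim V\ge m$.

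Given $v\in V$, choose a covector $\mu$ with $\lambda D(v)+\mu A=0$. Set $\lambda_\tau=\lambda+\tau\mu$ and $\alpha_\tau=\lambda_\tau F'(\tau v)$. By the choice of $\mu$, the covector $\alpha_\tau$ has no linear term:
$$
\alpha_\tau=\lambda A+\tau^2\beta+O(|\tau|^3)
$$
for some $\beta$. The scalars $\alpha_\tau\cdot\tau v$ and $\lambda_\tau F(\tau v)$ are both $\tau\lambda Av+O(|\tau|^2)$. With $p=|\lambda Av|^2$, formula (1) therefore gives
$$
\begin{aligned}
\log\|\alpha_\tau\|^2_{\tau v}&=\log|\alpha_\tau|^2-\bigl(|v|^2+p/c^2\bigr)|\tau|^2+O(|\tau|^3),\\
\log\|\lambda_\tau\|^2_{F(\tau v)}&=\log|\lambda_\tau|^2-\bigl(|Av|^2+p\bigr)|\tau|^2+O(|\tau|^3).
\end{aligned}
$$
By (2), $\log s(\tau v)^2$ is at most the first line minus the second. Now $p/c^2\ge p$, and
$$
\log|\alpha_\tau|^2=\log c^2+2c^{-2}\operatorname{Re}(\tau^2\beta A^*\lambda^*)+O(|\tau|^3),
\qquad
|\lambda_\tau|\ge|\lambda_\tau\lambda^*|=|1+\tau\mu\lambda^*|.
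$$
This gives (4) with $h(\tau)=2c^{-2}\operatorname{Re}(\tau^2\beta A^*\lambda^*)-\log|1+\tau\mu\lambda^*|^2$. $\square$

*Proof of Proposition 1.* Center $F$ at the local minimum, and take $A$ and $V$ as in Lemma 1.

*The minimum is 1.* Average (4) over the circle $|\tau|=r$, on which $h$ has mean zero, and let $r\to0$. Since $s(\tau v)\ge s(0)$, we get $|Av|\ge|v|$ for all $v\in V$. Thus $A:V\to\mathbb C^m$ is injective, and it is onto because $\dim V\ge m$. Given a unit covector $\lambda$, choose $v\in V$ with $Av=\lambda^*$. Then $|v|\le1$, so $1=\lambda Av\le|\lambda A|$. Hence $s(0)=1$.

As this is a local minimum, equality holds in (3) for every $\lambda$ and every $z$ near $0$. By real-analyticity it holds on all of $B^n$:
$$
(1-|z|^2)\bigl(|\lambda F'(z)|^2-|\lambda F'(z)z|^2\bigr)
=(1-|F(z)|^2)\bigl(|\lambda|^2-|\lambda F(z)|^2\bigr).\tag{5}
$$

*The map is an automorphism.* At $z=0$, (5) says that the rows of $A$ are orthonormal. After a unitary change of coordinates we may write $z=(x,y)\in\mathbb C^m\times\mathbb C^{n-m}$ with $Az=x$.

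Expand (5) at the origin in powers of $z$ and $\bar z$, and keep only the monomials free of $\bar z$. The squared norm of a holomorphic map vanishing at $0$ has no such monomials, so what remains is
$$
\lambda F'(z)A^*\lambda^*=\lambda\lambda^*.
$$
This holds for every $\lambda$, so $\partial F/\partial x=F'(z)A^*=I$ on $B^n$. Integrating along the slices $y=\text{const}$ gives
$$
F(x,y)=x+F(0,y).
$$
If $n=m$, then $F$ is the identity and we are done.

Suppose $n>m$. Fix $y$ with $0<|y|<1$, put $\rho=\sqrt{1-|y|^2}<1$, and write $F(0,y)=be$ with $0\le b<1$ and $|e|=1$. Let $z=(-re,y)$, where $r$ increases from $0$ to $\rho$. Then $|z|\to1$ while $F'(z)$ stays constant, so the left side of (5) tends to $0$. But $|F(z)|=|b-r|\le\max(b,\rho)<1$, so for $\lambda\ne0$ the right side stays away from $0$. This is a contradiction. $\square$

*Proof of Theorem 1.* The function $s$ is positive and continuous, and by equivariance it is $\Gamma$-invariant. Since $B^n/\Gamma$ is compact, $s$ attains its minimum, and Proposition 1 applies. $\square$

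## §2 Extension to non-uniform lattices

**Theorem 1′** (Koziarz–Mok). *If $m\ge2$, Theorem 1 holds for every lattice $\Gamma\subset\operatorname{Aut}(B^n)$, cocompact or not.*

As in [KM], we pass to a torsion-free subgroup of finite index (Selberg's lemma) and use the decomposition of the quotient into a compact part and cusps ([GR], [Eb]). We need it in the following form.

*For a torsion-free non-uniform lattice $\Gamma\subset\operatorname{Aut}(B^n)$, there is a $\Gamma$-invariant family of pairwise disjoint open horoballs such that the complement $E$ of their union is compact modulo $\Gamma$.*

Put $t(z)=2\operatorname{dist}(z,E)$. This function is continuous and $\Gamma$-invariant, and each set $\{t\le T\}$ is compact modulo $\Gamma$. Inside a horoball of the family, based at $\zeta\in\partial B^n$, it is twice the distance to the bounding horosphere, so
$$
t(z)=\log\frac{1-|z|^2}{|1-\zeta^*z|^2}+\text{const}.\tag{6}
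$$

*Proof of Theorem 1′.* We may assume that $\Gamma$ is torsion-free and non-uniform. The positive $\Gamma$-invariant function $s$ attains a minimum $c$ on $E$. By Proposition 1, it suffices to show that $s\ge c$ on all of $B^n$.

Fix $\varepsilon,T>0$. The function $u=\log s^2+\varepsilon t$ attains its minimum over $\{t\le T\}$ at some point $a$. Suppose that $a$ lies in one of the horoballs. Center $F$ at $a$, moving the horoballs accordingly, and let $\zeta$ be the base point of the one containing $0$. The space $V$ of Lemma 1 has dimension at least $m\ge2$, so it contains a unit vector $v$ with $\zeta^*v=0$. For small $\tau$, (6) gives
$$
t(\tau v)=t(0)+\log(1-|\tau|^2)\le t(0)-|\tau|^2.
$$
In particular $\tau v$ lies in $\{t\le T\}$, even if $t(0)=T$. From (4) and $|Av|\le|v|$ we get
$$
0\le u(\tau v)-u(0)\le h(\tau)-\varepsilon|\tau|^2+O(|\tau|^3).
$$
Averaging over a small circle gives a contradiction.

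Hence $a\in E$, and so $\log s^2+\varepsilon t\ge\log c^2$ on $\{t\le T\}$. Since $\varepsilon$ and $T$ are arbitrary, $s\ge c$ everywhere. $\square$

**Remark.** The hypothesis $m\ge2$ is used only to find a nonzero vector of $V$ orthogonal to $\zeta$. It cannot be dropped. As noted in [KM], the inclusion of a punctured compact hyperbolic Riemann surface into the unpunctured one lifts to a counterexample with $n=m=1$.

## §3 A version without a group action

Proposition 1 shows that equivariance can be replaced by a lower bound for $s$.

**Corollary 2.** *If $F:B^n\to B^m$ is holomorphic and $\inf s_F>0$, then $m=n$ and $F$ is an automorphism.*

*Proof.* Let $c=\inf s_F$, choose points $a_j$ with $s_F(a_j)\to c$, and let $F_j$ be $F$ centered at $a_j$. By Montel's theorem a subsequence converges locally uniformly, with its derivatives, to a holomorphic map $G$. Since $|G(z)|\le|z|$, the map $G$ takes values in $B^m$, and passing to the limit in (2) gives $s_G\ge c=s_G(0)$. By Proposition 1, $G$ is an automorphism, so $c=1$. Then $s_F\equiv1$, and Proposition 1 applies to $F$ itself. $\square$
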